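\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Preper}{Preper}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Reg}{Reg}
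\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{A short count of quadratic polynomials with a given portrait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Morton--Silverman conjecture, Siu counted by height the polynomials $z^2+c$ that have a prescribed graph of preperiodic points over a number field $F$, or over some quadratic extension of $F$. We give a short proof of both asymptotic formulas, with the same or smaller error terms. It uses no Arakelov theory and no computation of auxiliary curves. We also correct some of the leading constants, and show that the main terms are valid without the conjecture.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $F$ is a number field of degree $d$, and $f_c(z)=z^2+c$. If $K$ is a field containing $c$, the elements of $K$ with finite orbit under $f_c$ form a directed graph $\Preper(f_c,K)$, with edges $z\to f_c(z)$. This graph is the \textbf{portrait} of $f_c$ over $K$. Morton and Silverman \cite{MS} predict that portraits cannot be large.

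\begin{conjecture}[for $F$ and an integer $n\ge1$]\label{conj}
The size of $\Preper(f_c,K)$ is bounded as $K$ runs over the extensions of $F$ of degree $n$ and $c$ runs over $K$.
\end{conjecture}

The portraits that occur infinitely often were found by Poonen \cite{Poonen} and Faber \cite{Faber} over $\Q$, and by Doyle and Krumm \cite{DK} over quadratic fields. With the labels of \cite{DK}, the answers are $\Gamma_0$ and $\Gamma_0\cup\Gamma_1\cup\Gamma_2$ respectively, where
\begin{align*}
\Gamma_0&=\{\emptyset,\ 4(1,1),\ 4(2),\ 6(1,1),\ 6(2),\ 6(3),\ 8(2,1,1)\},\\
\Gamma_1&=\{8(1,1)a,\ 8(1,1)b,\ 8(2)a,\ 8(2)b,\ 10(2,1,1)a,\ 10(2,1,1)b\},\\
\Gamma_2&=\{8(3),\ 8(4),\ 10(3,1,1),\ 10(3,2)\}.
\end{align*}
The occurrences of a portrait $P\in\Gamma_g$ are parametrized by a curve $X_1(P)$ of genus $g$.

Siu \cite{Siu} asked how frequent each of these portraits is. Write $H$ for the absolute multiplicative Weil height, and put
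\[
S_{F,n}(P,B)=\#\{c\in\overline F: H(c)\le B,\ \Preper(f_c,K)\cong P\text{ for some }K\ni c\text{ with }[K:F]=n\}.
\]
Our aim is a short proof of the two main theorems of \cite{Siu}.

\begin{thm}[{cf.\ \cite[Theorems 1.3 and 5.2]{Siu}}]\label{main1}
Assume Conjecture \ref{conj} for $n=1$. If $P\in\Gamma_0\cup\Gamma_1$ and $X_1(P)(F)$ is infinite, then
\[
S_{F,1}(P,B)\sim c_{F,1}(P)\,B^{a_{F,1}(P)}(\log B)^{b_{F,1}(P)}\qquad(B\to\infty).
\]
(See Definition \ref{def1} for the constants and Theorem \ref{precise1} for the error term.)
\end{thm}

\begin{thm}[{cf.\ \cite[Theorems 1.7 and 6.2]{Siu}}]\label{main2}
Assume Conjecture \ref{conj} for $n=2$. If $P\in\Gamma_0\cup\Gamma_1\cup\Gamma_2$, then
\[
S_{F,2}(P,B)\sim c_{F,2}(P)\,B^{a_{F,2}(P)}\qquad(B\to\infty).
\]
(See Definition \ref{def2} for the constants and Theorem \ref{precise2} for the error term.)
\end{thm}

The exponents are those of \cite{Siu}. So are the error terms, except that for $n=2$ and $P\in\Gamma_1$ we save a factor $(\log B)^{r/2}$, where $r$ is the rank of $X_1(P)(F)$.

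\begin{remark}
The statements in \cite{Siu} need three corrections, which we have made.
\begin{enumerate}[label=(\roman*)]
\item For $8(1,1)b$, $8(2)b$, $10(2,1,1)a$, $10(2,1,1)b$ and $8(3)$, the constant $c_{F,2}(P)$ given there is too large, because one $c\in F$ can realize $P$ over several quadratic fields. See Section \ref{sec:example} and Appendix \ref{app:constants}.
\item A power of the discriminant of $F$, present in the general Tamagawa measure of \cite[Section 3]{Siu}, is missing from \cite[Definitions 5.1 and 6.1]{Siu}.
\item If $X_1(P)$ is an elliptic curve of rank $0$ over $F$, the formula for $S_{F,1}$ holds only with its error term $O(1)$. For instance, $c_{\Q,1}(8(1,1)b)=5/2$ is not an integer. Theorem \ref{precise1} includes the case of rank $0$.
\end{enumerate}
\end{remark}

A short additional argument, which the rest of the paper does not use, shows that the conjecture is needed only for the error terms.

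\begin{thm}\label{uncond}
The formulas of Theorems \ref{main1} and \ref{main2} hold without assuming Conjecture \ref{conj}.
\end{thm}

For $n=1$ and $P\in\Gamma_0$, this also follows from results of Olechnowicz \cite[Theorem 4.1]{Ole1}, \cite[Theorem 2.1]{Ole2}.

\subsection{Overview of the proof}
Like Siu, we count points of degree $n$ on $X_1(P)$ and discard those that come from larger portraits. Two steps are done differently.

The first is the count of quadratic points on an elliptic curve $E$. These lie on the fibers of the sum map $\Sym^2E\to E$, so one must count points on infinitely many lines, uniformly. The long Appendix B of \cite{Siu} does this under simplifying assumptions on $E$ and $F$. Following Arakelov \cite{Arakelov} and Faltings \cite{Faltings84}, it uses regular models, Faltings volumes and the arithmetic Riemann--Roch theorem. We use the classical fact that $\Sym^2E$ becomes $E\times\PP^1$ after pullback by $T\mapsto R+2T$. The heights on the lines then come from finitely many \emph{complete} families of morphisms $\PP^1\to\PP^2$, and the Nullstellensatz makes Schanuel's argument uniform in such a family. The resulting estimate, Theorem \ref{count}, also supplies the counts in genus $0$ and $2$.

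The second is the passage from points of $X_1(P)$ to values of $c$. In \cite{Siu} this rests on machine computations of the genera of certain fiber products. We observe that if $\Preper(f_c,K)\cong P$, then the $K$-points above $c$ are the isomorphisms between these two graphs, so there are exactly $|\Aut(P)|$ of them.

\subsection{Outline of the paper}
Section \ref{sec:curves} concerns the curves $X_1(P)$, and Section \ref{sec:heights} proves the uniform counting estimate. Section \ref{sec:example} contains an example. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:one} and \ref{sec:two}. The appendices are supplements: Appendix \ref{app:constants} compares our constants with Siu's, and Appendix \ref{app:uncond} proves Theorem \ref{uncond}.

\subsection{Notations}
We always take $B\ge2$. Implied constants may depend on $F$ and on the portrait, curve or family under discussion. Unless stated otherwise, curves are smooth, projective and geometrically irreducible. For a nonconstant map $\pi:X\to\PP^1$ of curves over $F$, put
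\[
N_n(\pi,B)=\#\{x\in X(\overline F):[F(x):F]=n,\ H(\pi(x))\le B\}.
\]
The conjugate of a quadratic point $x$ is $\bar x$.

\section{Preliminaries on dynamical modular curves}\label{sec:curves}
\subsection{The curves $X_1(P)$}
Following Doyle \cite{Doyle19}, call a finite directed graph \textbf{strongly admissible} if all out-degrees are $1$, all in-degrees are $0$ or $2$, the number of fixed points is $0$ or $2$, and for each $N\ge2$ there are at most $\frac1N\sum_{e\mid N}\mu(N/e)2^e$ cycles of length $N$.

For such a graph $P$, the curve $X_1(P)/\Q$ is the smooth projective model of the curve of pairs $(c,j)$, where $j$ is an embedding of $P$ in the graph of $f_c$. The coordinate $c$ defines a map $\pi_P:X_1(P)\to\PP^1$. The group $\Aut(P)$ of graph automorphisms acts on $X_1(P)$ by precomposition, and preserves $\pi_P$. By construction there is a finite set $\Sigma_P\subset\PP^1(\overline\Q)$, containing $\infty$, such that for every field $K\supset\Q$ and every $c\in K\setminus\Sigma_P$ we have an $\Aut(P)$-equivariant bijection
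\begin{equation}\label{moduli}
\{x\in X_1(P)(K):\pi_P(x)=c\}\longleftrightarrow\{\text{embeddings }P\hookrightarrow\Preper(f_c,K)\}.
\end{equation}
We take the following facts from the literature, as does \cite{Siu}.

\begin{prop}[Doyle]\label{doyle}
Let $P$ be strongly admissible.
\begin{enumerate}[label=(\alph*)]
\item \cite[Theorem 1.7, Proposition 3.3]{Doyle19} The curve $X_1(P)$ is geometrically irreducible. If $P'\supsetneq P$ is strongly admissible, then $\pi_{P'}$ is the composite of $\pi_P$ with a map $X_1(P')\to X_1(P)$ of degree at least $2$.
\item \cite[Lemma 2.4]{Doyle19} For a number field $K\ni c$, the graph $\Preper(f_c,K)$ is strongly admissible unless $c=1/4$ or $0$ is preperiodic for $f_c$.
\item \cite[Proposition 4.2, Appendix C]{Doyle20} For $g\le2$, the curve $X_1(P)$ has genus $g$ exactly when $P\in\Gamma_g$, and it then has a $\Q$-point. The degree of $\pi_P$ is at most $6$ on $\Gamma_0$, is $8$ on $\Gamma_1$, and is $12$ on $\Gamma_2$. On $\Gamma_2$, the map $\pi_P$ factors through the hyperelliptic map.
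\end{enumerate}
\end{prop}

If $0$ is preperiodic for $f_c$, then $c$ is an algebraic integer whose conjugates have modulus at most $2$. So (b) excludes only finitely many $c$ of each degree.

\subsection{Exceptional parameters}
Fix $P$ and $n\in\{1,2\}$.

\begin{defn}
A point $c\in\PP^1(\overline F)$ of degree at most $n$ over $F$ is \textbf{exceptional} if $c\in\Sigma_P$, or if $\Preper(f_c,K)$ properly contains a copy of $P$ for some $K\ni c$ with $[K:F]=n$. Let $\Exc_n(B)$ be the number of exceptional $c$ with $H(c)\le B$.
\end{defn}

\begin{lemma}\label{exc}
\begin{enumerate}[label=(\alph*)]
\item Let $[K:F]=n$ and let $c\in K$ be non-exceptional. If $\Preper(f_c,K)\cong P$, then the $K$-points of $X_1(P)$ above $c$ form one free $\Aut(P)$-orbit. Otherwise there are none.
\item Under Conjecture \ref{conj}, there is a finite set of strongly admissible graphs $P'\supsetneq P$ such that
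\[
\Exc_n(B)\ll1+\sum_{P'}\sum_{i\le n}N_i(\pi_{P'},B).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), every embedding in \eqref{moduli} is an isomorphism. In (b), the conjecture leaves finitely many possibilities for $P'=\Preper(f_c,K)$. Apart from finitely many $c$, the graph $P'$ is strongly admissible and $c\notin\Sigma_{P'}$. Then $c$ lies below a $K$-point of $X_1(P')$.
\end{proof}

\section{Preliminaries on counting rational points by height}\label{sec:heights}
\subsection{Heights and measures}
Normalize the absolute values of $F$ so that multiplication by $a$ scales Haar measure on $F_v$ by $|a|_v$. For a vector $x$ let $\|x\|_v=\max_i|x_i|_v$, so that $H(x)=\prod_v\|x\|_v^{1/d}$. In integrals over $F_v$ we use Lebesgue measure at real places, twice Lebesgue measure at complex places, and the measure with $\vol(O_{F_v})=1$ at finite places.

For $s\in\{1,2\}$ we regard $\PP^s$ as the space of binary forms of degree $s$. A point of $\PP^1$ is identified with the linear form vanishing there, and $c*c'\in\PP^2$ denotes the product of $c,c'\in\PP^1$. If $y\in F_v^{s+1}$ is a product of linear forms $\ell_i$ over $\overline{F_v}$, its \textbf{Mahler measure} is $M_v(y)=\prod_i\|\ell_i\|_v$. This equals $\|y\|_v$ if $s=1$, and also if $v$ is finite, by Gauss's lemma. At infinite places it is a semialgebraic function with $M_v(y)\asymp\|y\|_v$. The function $M=\prod_vM_v^{1/d}$ on $\PP^s(F)$ satisfies
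\[
M(c)=H(c),\qquad M(c*c')=H(c)H(c').
\]
See \cite[Section 1.6]{BG}.

\subsection{Three classical results}\label{classical}\mbox{}

\emph{Davenport's lemma} (\cite{Davenport}; see also \cite{BW}). Fix a semialgebraic family of subsets of $\R^D$. If $W\subset\R^D$ is an affine image of a member of the family and has diameter at most $\delta$, then $\#(W\cap\Z^D)=\vol(W)+O((1+\delta)^{D-1})$. The constant depends only on the family.

\emph{Schanuel's theorem} \cite{Schanuel}. Let $m\ge2$, let $\Delta_F$ be the discriminant of $F$, and put
\[
\sigma_m=\frac{\res_{z=1}\zeta_F(z)}{m\,\zeta_F(m)\,|\Delta_F|^{(m-1)/2}},\qquad I_v=\int_{F_v^{m-1}}\|(1,u)\|_v^{-m}\,du.
\]
Thus $I_v$ is $m2^{m-1}$ at a real place, $m(2\pi)^{m-1}$ at a complex place, and $(1-\Nm\fp^{-m})/(1-\Nm\fp^{-1})$ at a prime $\fp$. The number of $x\in\PP^{m-1}(F)$ with $H(x)\le B$ is asymptotic to $\sigma_m\big(\prod_{v\mid\infty}I_v\big)B^{md}$. We use this only to evaluate a constant.

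\emph{N\'eron's theorem} (\cite{Neron}; see \cite[Sections B.5, B.6]{HS}). Let $J/F$ be an abelian variety of rank $r$, and let $\hat h$ be the canonical height of a symmetric ample divisor. Then $\hat h$ is a positive definite quadratic form on $J(F)\otimes\R$. If $\Reg$ is its determinant on $J(F)/J(F)_{\rm tor}$ and $V_r$ is the volume of the unit ball in $\R^r$, then for $t\ge1$,
\begin{equation}\label{neron}
\#\{x\in J(F):\hat h(x)\le t\}=|J(F)_{\rm tor}|\,V_r\Reg^{-1/2}t^{r/2}+O(t^{(r-1)/2}).
\end{equation}
On an elliptic curve $E$ we use the divisor $[O]$. If $\phi:E\to\PP^N$ is a morphism with $\deg\phi^*O(1)=k$, then
\begin{equation}\label{neron2}
\log H(\phi(x))=k\hat h(x)+O\big(1+\hat h(x)^{1/2}\big).
\end{equation}

\subsection{Counting in a complete family of morphisms}
Fix $m\ge2$, $k\ge1$ and $s\in\{1,2\}$. A morphism $G:\PP^{m-1}\to\PP^s$ of degree $k$ is a tuple $(G_0,\dots,G_s)$ of forms of degree $k$ with no common nontrivial zero. Through its coefficients, $G$ is itself a point of a projective space, and this defines $\|G\|_v$ and $H(G)$. Put
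\begin{equation}\label{kappa}
\kappa(G)=\sigma_m\prod_v\frac1{\lambda_v}\int_{F_v^{m-1}}M_v(G(1,u))^{-m/k}\,du,
\end{equation}
where $\lambda_v=I_v$ at finite places and $\lambda_v=1$ at infinite places. This is Peyre's constant \cite{Peyre}.

\begin{thm}\label{count}
Let $Z/F$ be a closed subvariety of the projective space of tuples, all of whose geometric points are morphisms. Then, uniformly for $G\in Z(F)$ and $B\ge2$,
\[
\#\{x\in\PP^{m-1}(F):M(G(x))\le B\}=\kappa(G)B^{md/k}+O\Big(\big(B/H(G)\big)^{(md-1)/k}\log B\Big),
\]
and $\kappa(G)\asymp H(G)^{-md/k}$.
\end{thm}

The method is Schanuel's; Masser and Vaaler \cite{MV} applied it to the Mahler measure. The closest earlier result is \cite[Theorem 1.3]{Ole2}. It treats $H(G(x))$, with an error term involving Lipschitz constants attached to $G$, and it handles the finite places by congruence classes as we do. Semialgebraicity replaces Lipschitz estimates here, as in \cite{BW}.

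\begin{proof}
Put $\nu_v(x)=(M_v(G(x))/\|G\|_v)^{1/k}$ and $L=(B/H(G))^{d/k}$. Then $\nu_v(ax)=|a|_v\nu_v(x)$, and we are counting the points with $\prod_v\nu_v(x)\le L$. No implied constant below depends on $G$.

\emph{Step 1: Local estimates.} Let $a_j$ be the coefficients of $G$. On $Z\times\PP^{m-1}$ the forms $G_i(x)$, which have bidegree $(1,k)$ in $(a,x)$, have no common zero. By the Nullstellensatz there is an $e\ge1$ such that, modulo the ideal of $Z$, every $(a_jx_l^k)^e$ is a combination of the $G_i(x)$ whose coefficients are forms over $F$ of bidegree $(e-1,k(e-1))$. Taking absolute values and maximizing over $j$ and $l$ gives
\[
\|G(x)\|_v\ge\gamma_v\|G\|_v\|x\|_v^k\qquad(x\in F_v^m),
\]
where $\gamma_v\in(0,1]$ depends only on $Z$ and equals $1$ for almost all $v$. With the triangle inequality this gives $\nu_v\asymp\|\cdot\|_v$, with equality at the finite places where $\gamma_v=1$.

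Choose an ideal $\fq$, supported at the remaining finite places, such that $|y|_v<\gamma_v$ at each of them for all $y\in\fq$. If $v\mid\fq$, $\|x\|_v=1$ and $x'\equiv x\pmod\fq$, then
\[
\|G(x')-G(x)\|_v<\gamma_v\|G\|_v\le\|G(x)\|_v,
\]
so $\nu_v(x')=\nu_v(x)$. Call a class $\rho\in(O_F/\fq)^m$ primitive if its entries generate the unit ideal. On a primitive class, $\prod_{v\mid\fq}\nu_v$ therefore takes a constant value $\nu(\rho)\asymp1$.

\emph{Step 2: Units.} For $x\in(F\otimes\R)^m$ and $v\mid\infty$, let $t_v(x)$ be the largest ordinary modulus of an entry of $x_v$. The units, modulo the $w$ roots of unity, act freely on the positive vectors $(t_v)$. By Dirichlet's theorem, for a large fixed $C$ the cone $\{t_v\le Ct_{v'}\text{ for all }v,v'\}$ meets every orbit. Only finitely many units carry a point of this cone into the cone. Keeping the lexicographically least point of each orbit in the cone, we get a fundamental domain that is a semialgebraic cone. Let $\mathcal D\subset(F\otimes\R)^m$ be its preimage, put $\nu_\infty=\prod_{v\mid\infty}\nu_v$, and let
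\[
\mathcal R=\{x\in\mathcal D:\nu_\infty(x)\le1\}.
\]
By Step 1, $\mathcal R$ has diameter $O(1)$. It belongs to one semialgebraic family, whose parameters are the coefficients of $G$.

\emph{Step 3: Lattice points.} Let $\fa$ run over integral representatives of the ideal classes, chosen prime to $\fq$. Each point of $\PP^{m-1}(F)$ has exactly $w$ coordinate vectors $x\in\mathcal D$ whose entries generate one of the $\fa$. For these, $\prod_{v\nmid\infty}\nu_v(x)=\nu(\rho)/\Nm\fa$, where $\rho$ is the class of $x$. By M\"obius inversion, our count is
\begin{equation}\label{mobius}
\frac1w\sum_{\fa}\sum_{\rho\text{ primitive}}\ \sum_{(\fb,\fq)=1}\mu(\fb)\,
\#\Big\{x\in(\fa\fb)^m\cap\Big(\frac{L\,\Nm\fa}{\nu(\rho)}\Big)^{1/d}\mathcal R:\ x\equiv\rho\ (\mathrm{mod}\ \fq)\Big\}.
\end{equation}
A nonzero $x\in(\fa\fb)^m$ has $\nu_\infty(x)\gg\Nm\fb$, so we may restrict to $\Nm\fb\le C'L$ for a constant $C'$.

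The vectors in \eqref{mobius} run over a coset of $(\fa\fb\fq)^m$. Write $\fa\fb\fq=\beta\fa'$, where $\fa'$ is one of our representatives. After multiplying $\beta$ by a unit, all its conjugates have modulus $\asymp\Nm\fb^{1/d}$. Translating and dividing by $\beta$, we are counting points of the fixed lattice $\fa'^m$ in a set of diameter $O((L/\Nm\fb)^{1/d})$. Normalize volume so that $O_F^m$ has covolume $1$. By Davenport's lemma, the cardinality in \eqref{mobius} is
\[
\vol(\mathcal R)\Big(\frac{L}{\nu(\rho)\,\Nm(\fb\fq)}\Big)^m+O\big((L/\Nm\fb)^{m-1/d}\big).
\]
Since $m-1/d\ge1$ and $L\le B^{d/k}$, the errors sum to $O(L^{m-1/d}\log B)$. Extending the sum of the main terms to $\Nm\fb>C'L$ costs $O(\min(L,L^m))=O(L^{m-1/d})$. So, whether $L$ is large or small, the count is
\[
\kappa_0L^m+O(L^{m-1/d}\log B),\qquad\text{where}\quad\kappa_0=c(F,m,\fq)\vol(\mathcal R)\sum_\rho\nu(\rho)^{-m}.
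\]

\emph{Step 4: The constant.} Let $\theta_v$ be the mean of $(\|x\|_v/\nu_v(x))^m$ over the ball $\|x\|_v\le1$. The function is scale invariant, so this is also its mean over the sphere $\|x\|_v=1$. By the Chinese remainder theorem, $\sum_\rho\nu(\rho)^{-m}$ is a fixed multiple of $\prod_{v\mid\fq}\theta_v$.

At the infinite places write $x_v=t_v\omega_v$ with $\|\omega_v\|_v=1$. The cone $\mathcal D$ restricts only the $t_v$. For fixed $\omega$, the vectors $(t_v)$ allowed in $\mathcal R$ thus form the dilate of a fixed set by $\nu_\infty(\omega)^{-1/d}$. Integrating first over $(t_v)$ shows that $\vol(\mathcal R)$ is a fixed multiple of $\prod_{v\mid\infty}\theta_v$.

Hence $\kappa_0$ is a fixed multiple of $\prod_v\theta_v\asymp1$. The same argument applies with $\|\cdot\|_v$ in place of $\nu_v$, so the multiple is Schanuel's constant $\sigma_m\prod_{v\mid\infty}I_v$. Finally, the substitution $x=x_0(1,u)$ gives $\theta_v=I_v^{-1}\int\nu_v(1,u)^{-m}du$. Therefore $\kappa_0=\kappa(G)H(G)^{md/k}$.
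\end{proof}

\section{Examples of main theorems for $6(3)$ and $8(3)$ over $\Q$}\label{sec:example}
By \cite{Poonen}, $X_1(6(3))$ is the $x$-line and $X_1(8(3))$ is its double cover $y^2=x^6-2x^4+2x^3+5x^2+2x+1$. On both curves,
\[
c=g(x)=-\frac{x^6+2x^5+4x^4+8x^3+9x^2+4x+1}{4x^2(x+1)^2}.
\]
Our theorems give
\[
S_{\Q,1}(6(3),B)\sim S_{\Q,2}(8(3),B)\sim\tfrac13\kappa(g)B^{1/3}.
\]
The agreement has a simple reason. By Proposition \ref{genus2} below, almost all quadratic points of $X_1(8(3))$ have $x\in\Q$, and there are about $2\kappa(g)B^{1/3}$ of them with $H(c)\le B$. But $g$ is invariant under the map $x\mapsto-1/(x+1)$ of order $3$. So a typical $c$ that occurs lies below six quadratic points. Dividing by $|\Aut(8(3))|=2$, as in \cite[Lemma 6.9]{Siu}, gives three times the true count.

\section{Proof of Theorem \ref{main1}}\label{sec:one}
\subsection{Precise statement of Theorem \ref{main1}}
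\begin{defn}\label{def1}
Let $k=\deg\pi_P$. For $P\in\Gamma_0$, identify $X_1(P)$ with $\PP^1$ and put
\[
a_{F,1}(P)=\frac{2d}k,\qquad b_{F,1}(P)=0,\qquad c_{F,1}(P)=\frac{\kappa(\pi_P)}{|\Aut(P)|}.
\]
For $P\in\Gamma_1$, let $r$ be the rank of $E=X_1(P)$ over $F$ and put
\[
a_{F,1}(P)=0,\qquad b_{F,1}(P)=\frac r2,\qquad c_{F,1}(P)=\frac{|E(F)_{\rm tor}|\,V_r}{|\Aut(P)|\,k^{r/2}\Reg^{1/2}}.
\]
\end{defn}

\begin{thm}\label{precise1}
Under Conjecture \ref{conj} for $n=1$,
\[
S_{F,1}(P,B)=c_{F,1}(P)B^{a_{F,1}(P)}(\log B)^{b_{F,1}(P)}+
\begin{cases}
O(B^{(2d-1)/k}\log B)&\text{if }P\in\Gamma_0,\\
O((\log B)^{(r-1)/2}+1)&\text{if }P\in\Gamma_1.
\end{cases}
\]
\end{thm}

\subsection{Asymptotic formula for $N_1(\pi,B)$}
\begin{prop}\label{rational}
Let $\pi:X\to\PP^1$ be a map of curves over $F$ of degree $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $X=\PP^1$, then $N_1(\pi,B)=\kappa(\pi)B^{2d/k}+O(B^{(2d-1)/k}\log B)$.
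\item If $X$ is an elliptic curve of rank $r$, then
\[
N_1(\pi,B)=|X(F)_{\rm tor}|\,V_r\Reg^{-1/2}(k^{-1}\log B)^{r/2}+O((\log B)^{(r-1)/2}).
\]
\item In all other cases, $N_1(\pi,B)=O(1)$.
\end{enumerate}
In particular, $N_1(\pi,B)\ll B^{2d/k}$ for every $X$.
\end{prop}
\begin{proof}
Part (a) is Theorem \ref{count} with $Z$ a point. Part (b) follows from \eqref{neron} and \eqref{neron2}. In (c), either $X(F)$ is empty, or the genus is at least $2$ and $X(F)$ is finite by Faltings' theorem \cite{Faltings83}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}/Theorem \ref{precise1}}
By Lemma \ref{exc}(a),
\[
|\Aut(P)|\,S_{F,1}(P,B)=N_1(\pi_P,B)+O(\Exc_1(B)).
\]
Proposition \ref{rational} evaluates $N_1(\pi_P,B)$. Each graph $P'$ in Lemma \ref{exc}(b) has $\deg\pi_{P'}\ge2k$. For $P\in\Gamma_0$ this gives $\Exc_1(B)\ll B^{d/k}\le B^{(2d-1)/k}$. For $P\in\Gamma_1$ it gives $\deg\pi_{P'}\ge16$, so $X_1(P')$ has genus at least $3$ by Proposition \ref{doyle}(c), and $\Exc_1(B)\ll1$. \qed

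\section{Proof of Theorem \ref{main2}}\label{sec:two}
\subsection{Precise statement of Theorem \ref{main2}}
Write $X=X_1(P)$, $\pi=\pi_P$, $k=\deg\pi$ and $A=\Aut(P)$. For each $\iota\in A$ of order $2$, the map $\pi$ induces a map $\pi_\iota:X/\iota\to\PP^1$ of degree $k/2$. Let $\varpi:Y\to\PP^1$ be the disjoint union of these covers. Let $m_\iota\ge1$ be the number of $F$-morphisms $\phi:X/\iota\to Y$ with $\varpi\circ\phi=\pi_\iota$.

\begin{defn}\label{def2}
Let $q(\pi)>0$ be the leading constant of $N_2(\pi,B)$, which is given in Propositions \ref{genus0}, \ref{genus1} and \ref{genus2}. For $P\in\Gamma_0$ put
\[
a_{F,2}(P)=\frac{6d}k,\qquad c_{F,2}(P)=\frac{q(\pi)}{|A|}.
\]
For $P\in\Gamma_1\cup\Gamma_2$ put
\[
a_{F,2}(P)=\frac{4d}k,\qquad c_{F,2}(P)=\frac{q(\pi)}{|A|}+\sum_{\iota:\ X/\iota\,\cong\,\PP^1}\kappa(\pi_\iota)\Big(\frac1{m_\iota}-\frac2{|A|}\Big).
\]
\end{defn}
The last sum is evaluated for each portrait in Appendix \ref{app:constants}.

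\begin{thm}\label{precise2}
Let $P\in\Gamma_0\cup\Gamma_1\cup\Gamma_2$. Under Conjecture \ref{conj} for $n=2$, we have $c_{F,2}(P)>0$ and
\[
S_{F,2}(P,B)=c_{F,2}(P)B^{a_{F,2}(P)}+O\big(B^{a_{F,2}(P)-2/k}\log B\big).
\]
\end{thm}

In the next three subsections, $\pi:X\to\PP^1$ is any map of curves over $F$ of degree $k\ge1$. An $F$-point of $\Sym^2X$ is an unordered pair $\{x,x'\}$ of rational points or of conjugate quadratic points. Let $U(B)$ be the number of such pairs with $H(\pi(x))H(\pi(x'))\le B^2$, and let $U_0(B)$ be the number of those consisting of rational points. Then
\begin{equation}\label{pairs}
N_2(\pi,B)=2U(B)-2U_0(B).
\end{equation}

\subsection{Counting quadratic points on $\PP^1$}
Let $X=\PP^1$. The coefficients of $\pi(x)*\pi(x')$ are symmetric forms of bidegree $(k,k)$, and hence are forms of degree $k$ in the coefficients of $x*x'$. They define a morphism $\Sym^2\pi:\PP^2\to\PP^2$ of degree $k$.

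\begin{prop}\label{genus0}
With $q(\pi)=2\kappa(\Sym^2\pi)$, we have $N_2(\pi,B)=q(\pi)B^{6d/k}+O(B^{(6d-2)/k}\log B)$.
\end{prop}
\begin{proof}
Theorem \ref{count}, with $m=3$ and $Z$ a point, evaluates $U(B)$. By Proposition \ref{rational}, each dyadic range of $H(\pi(x))$ contributes $O(B^{4d/k})$ to $U_0(B)$. So $U_0(B)\ll B^{4d/k}\log B$. Since $4d\le6d-2$, the result follows from \eqref{pairs}.
\end{proof}

\subsection{Counting quadratic points on elliptic curves}
Let $X=E$ be an elliptic curve. Let $R$ run over representatives of the finite group $E(F)/2E(F)$, and let $\xi_R:E\to\PP^1$ be the quotient by the involution $Q\mapsto R-Q$. The morphism
\[
E\times E\to\PP^2,\qquad(T,Q)\mapsto\pi(T+Q)*\pi(T+R-Q)
\]
is invariant under this involution. It therefore descends, through $u=\xi_R(Q)$, to a morphism
\[
E\times\PP^1\to\PP^2,\qquad(T,u)\mapsto G_{R,T}(u).
\]
For fixed $T$, the pullback of $O(1)$ has degree $2k$ in $Q$. Hence $G_{R,T}:\PP^1\to\PP^2$ has degree $k$.

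\begin{prop}\label{genus1}
We have $N_2(\pi,B)=q(\pi)B^{4d/k}+O(B^{(4d-2)/k}\log B)$, where
\[
q(\pi)=\frac2{|E(F)[2]|}\sum_R\sum_{T\in E(F)}\kappa(G_{R,T})\in(0,\infty).
\]
\end{prop}
\begin{proof}
Since $\Pic(E\times\PP^1)=\Pic(E)\oplus\Z$, the pullback of $O(1)$ to $E\times\PP^1$ is $\mathcal L\boxtimes O(k)$ for a line bundle $\mathcal L$ on $E$. So the coefficients of $G_{R,T}$ are sections of $\mathcal L$ without a common zero, and $T\mapsto G_{R,T}$ is a morphism from $E$ to the projective space of tuples. Its image is closed and consists of morphisms, so Theorem \ref{count} applies to it.

The map $T\mapsto G_{R,T}$ is not constant, because the root $\pi(T+Q)$ of $G_{R,T}(\xi_R(Q))$ varies with $T$. By \eqref{neron} and \eqref{neron2}, it follows that
\begin{equation}\label{converge}
\sum_{T\in E(F)}H(G_{R,T})^{-\epsilon}<\infty\qquad\text{for every }\epsilon>0.
\end{equation}

Now take $\{x,x'\}\in(\Sym^2E)(F)$. We have $x+x'=R+2T$ for exactly one $R$ and exactly $|E(F)[2]|$ points $T\in E(F)$. For each such $T$, the pair $\{x-T,x'-T\}$ is the fiber of $\xi_R$ over a unique $u\in\PP^1(F)$, and $G_{R,T}(u)=\pi(x)*\pi(x')$. Conversely, every triple $(R,T,u)$ arises from exactly one pair. Therefore
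\[
|E(F)[2]|\,U(B)=\sum_{R,T}\#\{u\in\PP^1(F):M(G_{R,T}(u))\le B^2\}.
\]
By Theorem \ref{count}, the summand is
\[
\kappa(G_{R,T})B^{4d/k}+O\big(H(G_{R,T})^{-(2d-1)/k}B^{(4d-2)/k}\log B\big),
\]
with $\kappa(G_{R,T})\asymp H(G_{R,T})^{-2d/k}$. Both terms can be summed by \eqref{converge}. Finally, $U_0(B)\le N_1(\pi,B^2)^2$ is bounded by a power of $\log B$, and we conclude by \eqref{pairs}.
\end{proof}

\subsection{Counting quadratic points on curves of genus at least $2$}
\begin{prop}\label{genus2}
If $X$ has genus at least $2$, then $N_2(\pi,B)\ll B^{4d/k}$. If moreover $\pi=g\circ\xi$, where $\xi:X\to\PP^1$ has degree $2$ and is defined over $F$, then
\[
N_2(\pi,B)=q(\pi)B^{4d/k}+O(B^{(4d-2)/k}\log B),\qquad q(\pi)=2\kappa(g).
\]
\end{prop}
\begin{proof}
We may assume that $X$ has a quadratic point $x_0$. Let $J$ be the Jacobian. As $\pi^*O(1)$ is ample, $\hat h([x-x_0])\ll1+\log H(\pi(x))$ on $X(\overline F)$. So if $x$ is counted by $N_2(\pi,B)$, the class $[x+\bar x-x_0-\bar x_0]\in J(F)$ has canonical height $O(\log B)$. By \eqref{neron}, the number of such classes is at most a power of $\log B$.

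A divisor class of degree $2$ contains at most one effective divisor, unless it is the hyperelliptic class. It remains to count the $x$ with $\bar x=\tau x$, where $\tau$ is the hyperelliptic involution. Such an $x$ maps to an $F$-point of the genus $0$ curve $X/\tau$. If one exists, the quotient map is thus a map $\xi:X\to\PP^1$ over $F$. As in the previous subsection, $\pi(x)*\pi(\tau x)=G(\xi(x))$ for a morphism $G:\PP^1\to\PP^2$ of degree $k$. Theorem \ref{count} now gives the bound $O(B^{4d/k})$.

If $\pi=g\circ\xi$, these points number $2N_1(g,B)+O(1)$, since $X(F)$ is finite. Apply Proposition \ref{rational}(a) with $\deg g=k/2$.
\end{proof}

\begin{remark}
The upper bound replaces \cite[Theorem 6.7(d)]{Siu}, which says that a curve $X_1(P')$ of genus at least $3$ has finitely many quadratic points. That is true over $\Q$ \cite{DK}, but not over every $F$. Indeed, attach two preimages to a leaf of some $P\in\Gamma_1$. The new curve has genus at least $3$ and is a double cover of $X_1(P)$, which has positive rank over a suitable $F$.
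\end{remark}

\subsection{Proof of Theorem \ref{main2}/Theorem \ref{precise2}}
Return to $X=X_1(P)$, and put $\Err(B)=B^{a_{F,2}(P)-2/k}\log B$. Note that $B^{2d/k}\ll\Err(B)$ in every case.

\emph{Step 1: Discarding parameters.} Each $P'$ in Lemma \ref{exc}(b) has $\deg\pi_{P'}\ge2k$, and $X_1(P')$ has positive genus if $X$ does. Propositions \ref{rational} and \ref{genus0}--\ref{genus2} therefore give $\Exc_2(B)\ll B^{3d/k}$ for $P\in\Gamma_0$, and $\Exc_2(B)\ll B^{2d/k}$ otherwise. Both bounds are $O(\Err(B))$, and so is $N_1(\pi,B)$. The fibers of $\pi$ and $\varpi$ have bounded size. So we may discard the exceptional $c$ and the $c\in\pi(X(F))$, together with all points above them.

For a remaining $c$, let $t(c)$ be the number of quadratic points of $X$ above $c$. By Lemma \ref{exc}(a), $c$ realizes $P$ over a quadratic extension of $F$ if and only if $t(c)>0$. Since $t(c)\le k$, we get $S_{F,2}(P,B)\ge N_2(\pi,B)/k-O(\Err(B))$. The positivity of $c_{F,2}(P)$ will thus follow from the asymptotic formula.

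\emph{Step 2: Computing $t(c)$.} If $c\notin F$, every quadratic point above $c$ is defined over $F(c)$. So $t(c)$ is $0$ or $|A|$, by Lemma \ref{exc}(a).

Let $c\in F$, and let $x$ be a quadratic point above $c$. By Lemma \ref{exc}(a) with $K=F(x)$, we have $\bar x=\iota x$ for a unique $\iota\in A$, and $\iota\ne1$. Conjugating again gives $x=\iota^2x$, so $\iota$ has order $2$. Thus $\{x,\bar x\}$ is an $F$-point of $X/\iota$. Conversely, an $F$-point of $X/\iota$ above $c$ lifts to a conjugate pair $\{x,\iota x\}$, because $c\notin\pi(X(F))$. Hence $t(c)=2e(c)$, where $e(c)$ is the number of $F$-points of $Y$ above $c$.

Each $c$ with $t(c)>0$ and $H(c)\le B$ contributes $1-t(c)/|A|$ to $S_{F,2}(P,B)-N_2(\pi,B)/|A|$. This is $0$ if $c\notin F$. If $c\in F$, we share it equally among the $e(c)$ points of $Y(F)$ above $c$. This gives
\begin{equation}\label{correction}
S_{F,2}(P,B)=\frac{N_2(\pi,B)}{|A|}+\sum_{\substack{y\in Y(F)\\H(\varpi(y))\le B}}\Big(\frac1{e(\varpi(y))}-\frac2{|A|}\Big)+O(\Err(B)).
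\end{equation}
The sum has $O(B^{4d/k})$ terms. For $P\in\Gamma_0$ this is $O(\Err(B))$, and Proposition \ref{genus0} finishes the proof.

\emph{Step 3: The sum over $Y(F)$.} We use the usual fiber product argument (compare \cite[Lemma 5.6]{Siu} and \cite[Theorem 2.1]{Ole2}), for which only degrees are needed. Fix $\iota$, and let $W$ be the normalization of $(X/\iota)\times_{\PP^1}Y$. For all but finitely many $y\in(X/\iota)(F)$, the number $e(\varpi(y))$ counts the $F$-points of $W$ above $y$.

The components of $W$ of degree $1$ over $X/\iota$ are the graphs of the $m_\iota$ morphisms $\phi$, and each has one $F$-point above $y$. Any other component has degree at least $k$ over $\PP^1$, and it is geometrically irreducible if it has an $F$-point. By Proposition \ref{rational}, it has $O(B^{2d/k})$ rational points above parameters of height at most $B$. So $e(\varpi(y))=m_\iota$ for all but $O(B^{2d/k})$ of the points $y\in(X/\iota)(F)$ in \eqref{correction}. The sum there is therefore
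\[
\sum_\iota\Big(\frac1{m_\iota}-\frac2{|A|}\Big)N_1(\pi_\iota,B)+O(B^{2d/k}).
\]
By Proposition \ref{rational}, $N_1(\pi_\iota,B)$ equals $\kappa(\pi_\iota)B^{4d/k}+O(\Err(B))$ if $X/\iota\cong\PP^1$, and is $O(\Err(B))$ otherwise. Together with Propositions \ref{genus1} and \ref{genus2}, this proves the theorem. \qed

\appendix
\section{Explicit values of the constants}\label{app:constants}
Siu's constants involve the automorphism group of the cover $\pi_P$. It is the same as our group $\Aut(P)$.

\begin{lemma}\label{aut}
The group of $F$-automorphisms of $X_1(P)$ that preserve $\pi_P$ is $\Aut(P)$.
\end{lemma}
\begin{proof}
Apply \eqref{moduli} to the function field $K=F(X_1(P))$ and $c=\pi_P$. The left side is the group in question, so it suffices to show that the tautological embedding $P\hookrightarrow\Preper(f_c,K)$ is onto. Otherwise, since $c$ is transcendental, $P$ and one more point would lie in a strongly admissible subgraph $P'\supsetneq P$. This would give a map $X_1(P)\to X_1(P')$ over $\PP^1$, although $\deg\pi_{P'}>\deg\pi_P$.
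\end{proof}

Apart from the discriminant factor in $\sigma_m$, the constants of \cite{Siu} are thus our $c_{F,1}(P)$ and $q(\pi)/|A|$. The following table gives the remaining term of Definition \ref{def2}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|c|c|}
\hline
$P$&$|A|$&Quotients $X/\iota\cong\PP^1$&$m_\iota$&$c_{F,2}(P)-q(\pi)/|A|$\\\hline
$8(1,1)a$, $8(2)a$&8&each such quotient&4&$0$\\\hline
$8(1,1)b$&2&$X_1(6(1,1))$&2&$-c_{F,1}(6(1,1))$\\\hline
$8(2)b$&2&$X_1(6(2))$&2&$-c_{F,1}(6(2))$\\\hline
$10(2,1,1)a$, $10(2,1,1)b$&4&$X_1(8(2,1,1))$&4&$-c_{F,1}(8(2,1,1))$\\
&&$X_1(6(1,1))$ or $X_1(6(2))$&2&\\\hline
$8(3)$&2&$X_1(6(3))$&3&$-2c_{F,1}(6(3))$\\\hline
$10(3,1,1)$, $10(3,2)$&6&$X_1(6(3))$&3&$0$\\\hline
$8(4)$&4&the hyperelliptic quotient&2&$0$\\\hline
\end{tabular}
\end{center}

In the first row $|A|=k$. A general fiber of $\pi$ is then a single orbit, so $t(c)\in\{0,|A|\}$ and $m_\iota=|A|/2$.

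Each quotient of the form $X_1(P_0)$ comes from forgetting vertices, which has degree $2$. The lists are complete. In genus $2$, only the hyperelliptic involution has a rational quotient. For $10(2,1,1)a$ and $10(2,1,1)b$, the third involution is the product of two maps of the form $Q\mapsto R-Q$, so it is a translation. Lemma \ref{aut} gives $m_\iota=|\Aut(P_0)|$; when two quotients are listed, they are non-isomorphic covers because their automorphism groups differ.

For $8(4)$ we have \cite[Appendix C]{Doyle20}
\[
\pi_\iota(x)=\frac{(x^2-4x-1)(x^4+x^3+2x^2-x+1)}{4x(x^2-1)^2}.
\]
An automorphism preserving $\pi_\iota$ permutes the simple poles $0,\infty$ and the double poles $\pm1$, so it is one of $\pm x,\pm1/x$. Only $x$ and $-1/x$ preserve $\pi_\iota$, so $m_\iota=2$.

\section{Proof of Theorem \ref{uncond}}\label{app:uncond}
The conjecture was used only to bound $\Exc_n(B)$. So it suffices to show that $\Exc_n(B)=o(N_n(\pi,B))$. We use the familiar device of bounding periods at a prime of good reduction; compare \cite{DK,Ole1}.

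Fix a prime $\fp$ of $F$. Call $c$ \emph{$\fp$-integral} if it is integral at every place above $\fp$. For such $c$ and $[K:F]\le2$, the cycles of $f_c$ in $K$ have length bounded in terms of $F$ and $\fp$ \cite[Theorems 2.21 and 2.28]{Silverman}.

Suppose that $\Preper(f_c,K)$ is strongly admissible and properly contains $P$. Then it has a new cycle, or a new point mapping into $P$. Adjoin this cycle or point to $P$, then the second fixed point if needed, and then the negatives of the new points. The result is a strongly admissible $P'\supsetneq P$ of bounded size. So the bound of Lemma \ref{exc}(b) holds unconditionally for the $\fp$-integral exceptional $c$. By Sections \ref{sec:one} and \ref{sec:two}, their number is $o(N_n(\pi,B))$.

Every exceptional $c\notin\Sigma_P$ lies below a point of $X$ of degree at most $n$, and $N_1(\pi,B)=o(N_2(\pi,B))$. Let $\delta(\fp)$ be the upper density, among the points counted by $N_n(\pi,B)$, of those for which $\pi(x)$ is not $\fp$-integral. It remains to show that $\delta(\fp)\to0$ as $\Nm\fp\to\infty$.

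\emph{Case 1: $n=1$ and $X=E$ is an elliptic curve of positive rank.} For almost all $\fp$, both $E$ and $\pi$ have good reduction. The points in question reduce into the fiber over $\infty$, so they lie in at most $k$ cosets of the kernel of reduction. Let $i(\fp)$ be the index of this kernel in $E(F)$. By \eqref{neron2} and the count of lattice points in an ellipsoid, each coset has density $1/i(\fp)$. Any finite subset of the infinite group $E(F)$ reduces injectively for almost all $\fp$. Hence $i(\fp)\to\infty$, and $\delta(\fp)\le k/i(\fp)\to0$.

\emph{Case 2: all other cases.} Let $\epsilon>0$. By the proofs of Propositions \ref{rational} and \ref{genus0}--\ref{genus2}, there are finitely many morphisms $G:\PP^{m-1}\to\PP^n$ with the following property. Outside a set of upper density $\epsilon$, each point $x$ counted by $N_n(\pi,B)$ comes from some $u\in\PP^{m-1}(F)$ such that $M(G(u))\le B^n$ and $\pi(x)$ is a root of $G(u)$. (In genus $1$, truncate the sum over $T$.) Each pair $(G,u)$ gives at most $n$ points, and $N_n(\pi,B)\asymp B^{nmd/k}$.

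Such a $u$ has $H(u)\ll B^{n/k}$. The coordinate vectors chosen in the proof of Theorem \ref{count} therefore lie in $O_F^m$ and have all conjugates $O(B^{n/k})$. The leading coefficient $G_0$ of the binary form $G$ is not identically zero, since $\pi^{-1}(\infty)$ is finite. For almost all $\fp$, the coefficients of $G$ are $\fp$-integral and $G_0$ is nonzero modulo $\fp$. If a root of $G(u)$ is not $\fp$-integral, then $G_0(u)\equiv0\pmod\fp$. This confines $u$ to at most $k\,\Nm\fp^{m-1}$ of the $\Nm\fp^m$ residue classes. For large $B$ there are thus $O_\epsilon(B^{nmd/k}/\Nm\fp)$ such $u$, with a constant independent of $\fp$. Hence $\delta(\fp)\le\epsilon+O_\epsilon(1/\Nm\fp)$, which completes the proof. \qed

\end{document}
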